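\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\title{The Topology of Manifolds Modelled on $\Hyp^2\times\R^{n-2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete manifolds of conullity two with irreducible universal cover
and with scalar curvature constant along the nullity. In every dimension, those
with finitely generated fundamental group are, up to diffeomorphism, exactly
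the open handlebodies. In general, every freely indecomposable subgroup of
$\pi_1$ is cyclic. However, $\pi_1$ need not be free, even for a $3$-manifold
with Ricci eigenvalues $(-1,-1,0)$.
\end{abstract}

\maketitle

A Riemannian manifold $M^n$ has \emph{conullity two} if the kernel $\Gamma$ of
its curvature tensor has codimension two everywhere. This is the case if $M$ is
\emph{modelled on} $\Hyp^2\times\R^{n-2}$, that is, if at each point it has the
curvature tensor of this product. For $n=3$ the latter means that the Ricci
eigenvalues are $(-1,-1,0)$. Such metrics are curvature homogeneous but need not
be locally homogeneous \cite{Sek,KTV}, and their local theory is well developed
\cite{Sza,BKV}. The main result on their topology is the following
\cite[Theorem 1]{Bro}.

\begin{theorem*}[Brooks]
Let $M^3$ be complete, with Ricci eigenvalues $(-1,-1,0)$ and irreducible
universal cover. If $\pi_1(M)$ is finitely generated, then it is free.
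\end{theorem*}

Brooks also realizes every countable free group. Van Hook \cite{VH} considers
the wider class of connected manifolds for which
\begin{equation}\label{eqn:class}\tag{$\dagger$}
\begin{gathered}
M^n \text{ is complete, } n\ge3,\ M\text{ has conullity two, and}\\
\text{the scalar curvature is constant along the leaves of }\Gamma.
\end{gathered}
\end{equation}
He proves that $\pi_1(M)$ is trivial or $\Z$ when $M$ is locally irreducible
everywhere, as Brooks had done in his setting. He remarks that the other results
of \cite{Bro} may be generalized too, but does not carry this out.

These results do not determine the manifold. Indeed, a quotient of $\R^3$ with
finitely generated fundamental group need not be the interior of a compact
manifold \cite{ST,FG}. Two problems therefore remain.

\begin{question*}
Which manifolds occur when $\pi_1$ is finitely generated? Is $\pi_1$ still free
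when it is not?
\end{question*}

We answer both, in all dimensions. A \emph{handlebody} is a closed $n$-ball with
finitely many $1$-handles attached. It may be non-orientable.

\begin{theorem}\label{thm:main}
Let $M^n$ satisfy \eqref{eqn:class} and have irreducible universal cover.
\begin{enumerate}[(a)]
\item Every subgroup of $\pi_1(M)$ is trivial, infinite cyclic, or a free
product of two non-trivial groups.
\item If $\pi_1(M)$ is finitely generated, then it is free, the leaves of
$\Gamma$ are the fibers of a vector bundle over a non-compact surface, and $M$
is diffeomorphic to the interior of a handlebody.
\end{enumerate}
Conversely, the interior of any handlebody of dimension $n\ge3$ has a complete
metric modelled on $\Hyp^2\times\R^{n-2}$ with irreducible universal cover.
\end{theorem}

Applied to covers, (b) shows that $\pi_1(M)$ is always locally free. Part (a)
excludes further groups, such as $\mathbb{Q}$. Nevertheless, the second question
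has a negative answer, so finite generation cannot be removed from the theorem
of Brooks or from (b).

\begin{theorem}\label{thm:nonfree}
For each $n\ge3$ there is a complete $C^\infty$ Riemannian manifold modelled on
$\Hyp^2\times\R^{n-2}$, with irreducible universal cover, whose fundamental
group is
\[
G_\infty=\langle\, b_0,b_1,b_2,\ldots,c_1,c_2,\ldots \mid
b_{k-1}=c_kb_kc_k^{-1}b_kc_k\ \text{ for } k\ge1\,\rangle .
\]
This group is not free.
\end{theorem}

The group $G_\infty$ is a variant of a classical example of Kurosh \cite{Kur},
in which $b_{k-1}$ is the commutator of $c_k$ and $b_k$. We were led to it by
Dunwoody's free actions of non-free groups on $\R$-trees \cite{Dun}. We do not
determine exactly which infinitely generated groups occur.

The proofs run as follows. As in \cite{Bro,VH}, the part of the universal cover
where $\Gamma$ is not parallel is foliated by flat, totally geodesic
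hyperplanes. We show that each of them has a free and locally finite orbit under
the deck group, and so defines an action on a tree. These trees replace the
Lyndon length functions of \cite{Bro}. An induction on the rank then shows that
a finitely generated deck group acts properly on the space of leaves of
$\Gamma$, which gives the bundle in Theorem~\ref{thm:main}.

For Theorem~\ref{thm:nonfree} we glue pieces of $\Hyp^2\times\R$ along thin slabs
across which $\Gamma$ turns by a small angle $\alpha$. Near height $v$, such a
slab looks like a shear of $\Hyp^2$ by $\alpha v$. A short curve can therefore
cross one slab several times, at very different heights, and be sheared
differently each time. This allows us to turn a generator $b$ into a word
$cb'c^{-1}b'c$ while hardly changing the metric on a given compact set. We
repeat this and pass to a limit.

Section~\ref{sec:prelim} recalls the local theory, and Section~\ref{sec:metric}
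gives coordinates where $\Gamma$ is not parallel. Section~\ref{sec:leaves}
describes the hyperplanes and their complement, and Section~\ref{sec:action} the
action of the deck group on them. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:topology} and Theorem~\ref{thm:nonfree} in
Section~\ref{sec:nonfree}.

\section{Preliminaries}\label{sec:prelim}

Through Section~\ref{sec:topology}, $M$ is as in Theorem~\ref{thm:main}, $X$ is
its universal cover and $G$ is the deck group. Let $K$ be half the scalar
curvature, and let $Y^\perp$ denote the component of $Y$ in $\Gamma^\perp$. Then
\begin{equation}\label{eqn:curv}
\ip{R(Y,Z)Z,Y}=K\,|Y^\perp\wedge Z^\perp|^2 .
\end{equation}

We use the following facts from \cite[Section 2]{VH}; see also \cite{Sza,FZ}.
The distribution $\Gamma$ is integrable, and its leaves, the \emph{nullity
leaves}, are complete, flat and totally geodesic. The splitting tensor is
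$C_TY=-(\nabla_YT)^\perp$, for $T\in\Gamma$ and $Y\in\Gamma^\perp$. Put $a=|C|$
and $X_C=\{a>0\}$. This set is non-empty, since otherwise $\Gamma$ is parallel
and $X$ splits. Locally on $X_C$ there is an orthonormal frame $e_1,e_2$ of
$\Gamma^\perp$, unique up to signs, with $C_Te_1=0$ for all $T$. Both fields are
parallel along $D=\Gamma\oplus\R e_1$, and $\nabla_{e_2}e_2=\beta e_1$ for a
function $\beta$. The functions $\beta$ and $\rho=1/a$ are constant along
$\Gamma$, and
\begin{equation}\label{eqn:rho}
e_1(\rho)=-\beta\rho,\qquad e_1(e_1(\rho))=-K\rho .
\end{equation}
The distribution $D$ is integrable, and its leaves are complete, flat, totally
geodesic and contained in $X_C$. Finally, $K<0$.

Thus $X$ is a Hadamard manifold and $G$ is torsion-free. We write $[p,q]$ for
the geodesic segment from $p$ to $q$.

\begin{lemma}\label{lemma:S}
The space $S$ of nullity leaves of $X$ is a contractible smooth surface. The
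projection $\pi:X\to S$ is a smooth bundle with fiber $\R^{n-2}$ and structure
group $\mathrm{Isom}(\R^{n-2})$.
\end{lemma}

\begin{proof}
The set of pairs of points on a common nullity leaf is the image of $\Gamma$
under the diffeomorphism $TX\to X\times X$, $(p,Y)\mapsto(p,\exp_pY)$. So it is
a closed submanifold, and it submerses onto $X$. By Godement's criterion, $S$ is
a Hausdorff manifold and $\pi$ is a submersion. A local section of $\pi$, with
an orthonormal frame of $\Gamma$ along it, gives by exponentiation a local
trivialization that is isometric on fibers. Since $X$ and the fibers are
contractible, so is $S$.
\end{proof}

\section{The Metric on $X_C$}\label{sec:metric}

Coordinates of the following kind go back to \cite{Sza}. Global versions are
proved in \cite{Bro} for $n=3$ and $K=-1$, and in \cite{VH} on the set where the
curves orthogonal to $D$ have a full Frenet frame. We adapt the argument so that
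it covers all of $X_C$.

\begin{prop}\label{prop:coords}
Each component $V$ of $X_C$ is isometric to $I\times\R^{n-1}$, for an open
interval $I$, with the metric
\begin{equation}\label{eqn:metric}\tag{$\star$}
\rho(x,w)^2\,dx^2+|dw|^2 .
\end{equation}
The leaves of $D$ are the level sets of $x$. On each of them $\pm e_1$ is a
constant unit vector $\theta(x)\in\R^{n-1}$, the gradient $\grad_w\rho$ is a
multiple of $\theta(x)$, and $\Hess_w\rho=-K\rho\;\theta\otimes\theta$.
\end{prop}

\begin{proof}
Let $c:I\to V$ be a maximal integral curve of $\rho e_2$, the sign being chosen
continuously along the curve. Let $\mathcal E(x):\R^{n-1}\to D_{c(x)}$ be an
orthonormal frame which is parallel in the normal bundle of $c$. Put
$\Phi(x,w)=\exp_{c(x)}\mathcal E(x)w$. Along $s\mapsto\Phi(x,sw)$, the Jacobi
field $J=\partial_x\Phi$ has
\[
J(0)=\rho e_2,\qquad
J'(0)=-\rho\beta\ip{\mathcal Ew,e_1}e_2=d\rho(\mathcal Ew)\,e_2 .
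\]
By \eqref{eqn:rho}, $\rho e_2$ is a Jacobi field along this geodesic, and it has
the same initial values. Hence $\partial_x\Phi=\rho e_2$, and $\Phi$ is a local
isometry for \eqref{eqn:metric} which maps each $\{x\}\times\R^{n-1}$
bijectively to a leaf of $D$.

Suppose that $c$ meets one leaf $L$ twice. Between the two times, the distance
from $c$ to $L$ has a positive maximum, say at $c(x)$. The perpendicular from
$c(x)$ to $L$ is orthogonal to $c'(x)$, so it lies in the leaf through $c(x)$.
Then two distinct leaves meet, which is absurd. So $\Phi$ is injective.

Its image is open. To prove surjectivity, let $\sigma:[0,1]\to V$ be a smooth
path with $\sigma(s)=\Phi(x(s),w(s))$ for $s<1$. Since $|x'|\le a|\sigma'|$ and
$|w'|\le|\sigma'|$, the coordinates have a limit $(x_*,w_*)$ as $s\to1$. The
points $c(x(s))$ lie in the compact subset
$\{\exp_{\sigma(s)}Y: s\in[0,1],\ Y\in D,\ |Y|\le\sup|w|\}$ of $V$. By
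maximality $x_*\in I$, and $\sigma(1)=\Phi(x_*,w_*)$.

The remaining claims follow from \eqref{eqn:rho}, as $e_1$ is parallel along
$D$.
\end{proof}

For any positive $\rho$, the level sets of $x$ in \eqref{eqn:metric} are flat
and totally geodesic, and
$\nabla_{\partial_x}\partial_i=(\partial_i\rho/\rho)\,\partial_x$. Put
$e=\partial_x/\rho$. Up to symmetries, the only curvature components are
$\ip{R(\partial_i,e)e,\partial_j}=-\partial_i\partial_j\rho/\rho$. So, for any
$\delta>0$ and any smooth curve $\theta$ of unit vectors, the metric
\begin{equation}\label{eqn:model}
\delta^2\cosh^2\ip{w,\theta(x)}\,dx^2+|dw|^2
\end{equation}
is modelled on $\Hyp^2\times\R^{n-2}$, with $\Gamma=\theta(x)^\perp\subset
\R^{n-1}$; compare \cite{KTV}. It is the product metric where $\theta$ is
locally constant.

\begin{example}\label{ex:E}
Let $E=[0,\infty)\times\R^{n-1}$ carry the metric \eqref{eqn:model} with
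$\delta=1$, where $\theta=(1,0,\ldots,0)$ outside $(1,2)$ and $\theta([1,2])$
spans $\R^{n-1}$. Then $E$ is complete, and near its boundary it is the product
of a hyperbolic half-plane with $\R^{n-2}$.

Put $E_0=[1,2]\times\{|w|\le1\}$. A parallel vector field on $E_0$ lies in
$\Gamma$. By the formula for $\nabla$, it is then a constant vector orthogonal
to every $\theta(x)$, so it vanishes. On the other hand, a Riemannian product of
conullity two has a flat factor. Hence a complete manifold of conullity two that
contains $E$ has irreducible universal cover.
\end{example}

\section{Flat Hyperplanes and Split Regions}\label{sec:leaves}

A \emph{hyperplane} is a complete, connected, totally geodesic hypersurface of
$X$. A geodesic not contained in it meets it at most once, and transversally.
Its complement therefore consists of two convex open sets, its \emph{sides}. We
say that hyperplanes $L_k$ converge to $L$ if $T_{p_k}L_k\to T_pL$ for some
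points $p_k\to p$. Their exponential parametrizations then converge smoothly on
compact sets.

From now on, a \emph{leaf} is a limit of leaves of $D$. Leaves are flat
hyperplanes, each is a union of nullity leaves, and together they cover
$\overline{X_C}$. Distinct leaves are disjoint. Indeed, if they met, one would
contain points on both sides of the other, and the same would hold for nearby
leaves of $D$. It follows that the leaf through $p\in\overline{X_C}$ depends
continuously on $p$. As in \cite{Bro}, the components of
$X\setminus\overline{X_C}$ are called \emph{split regions}.

\begin{lemma}\label{lemma:split}
A split region $U$ is convex, and any other split region is separated from it by
a leaf. The boundary of $U$ is a non-empty, locally finite union of leaves, and
$X\setminus U$ is the disjoint union of the closed half-spaces behind them.
Moreover $U=\Sigma\times\R^{n-2}$ and $\overline U=\overline\Sigma\times
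\R^{n-2}$ isometrically, where $\overline\Sigma$ is a surface with geodesic
boundary and interior $\Sigma$, and the second factor is tangent to $\Gamma$.
\end{lemma}

\begin{proof}
The set $U$ lies on one side of each leaf. The intersection of these sides is
convex and misses $\overline{X_C}$, so it equals $U$. This proves the first
sentence.

Let $L$ be the leaf through a point of $\partial U$, and take $p\in U$ and
$q\in L$. Another leaf meeting $[p,q]$ would separate $U$ from $L$, which is
impossible. So $[p,q]\setminus\{q\}\subset U$, and $L\subset\partial U$. Each
boundary leaf lies on the side of every other one that contains $U$, so the
half-spaces behind them are disjoint. They cover $X\setminus U$, since a segment
leaving $U$ meets $\partial U$. If such a half-space meets a ball $B(p,r)$, it
contains a unit ball inside $B(p,r+2)$. This gives local finiteness.

On $U$ the bundle $\Gamma$ is parallel and flat. So it is spanned by parallel
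vector fields, which are complete because $U$ is a union of nullity leaves.
Their flows split $U$, and the splitting extends to the completion
$\overline U$.
\end{proof}

We shall use the function $A$ of \cite{Bro}. By Proposition~\ref{prop:coords},
$|dx|=a\,|\ip{\,\cdot\,,e_2}|$ defines an isometry invariant measure on the set
of leaves in $X_C$. For any two leaves $L,L'$, let $A(L,L')$ be the measure of
the set of leaves separating them. If $\gamma$ is a geodesic segment from $L$ to
$L'\neq L$, these are the leaves crossed by the interior of $\gamma$, and each
is crossed once. Thus
\begin{equation}\label{eqn:A}
A(L,L')=\int_\gamma a\,|\ip{\gamma',e_2}| ,
\end{equation}
where the integrand is zero outside $X_C$.

\section{The Action on the Leaves}\label{sec:action}

In the setting of \cite{Bro}, an invariant leaf is ruled out by an argument near
that leaf. For $n>3$ this is not enough, since a Euclidean factor may split off
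on part of $X$. We show that an invariant leaf would force such a factor to
extend over all of $X$.

\begin{prop}\label{prop:free}
No non-trivial element of $G$ preserves a leaf.
\end{prop}

\begin{proof}
Suppose that $\phi\ne1$ does. Call a leaf \emph{fixed} if $\phi$ preserves it
and each of its sides. After replacing $\phi$ by $\phi^2$, there is a fixed
leaf, and $\phi$ preserves the orientation of $\Gamma^\perp$.

\emph{Step 1: each point $p$ of a fixed leaf $L$ has a neighborhood which meets
only fixed leaves.} Here we follow \cite{Bro}. Choose $q$ on one side of $L$. By
continuity and transversality, a leaf $L'$ on that side which passes close
enough to $p$ separates $L$ from both $q$ and $\phi^{-1}q$. Then $L'$ and
$\phi L'$ both cross $[p,q]$, and $A(L,L')=A(L,\phi L')$. If $L'\subset X_C$,
the integrand in \eqref{eqn:A} is positive where $L'$ crosses $[p,q]$, and so
$\phi L'=L'$. The other leaves near $p$ are limits of these. Their sides are
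preserved because $L$ is. The same argument applies on the other side of $L$.

\emph{Step 2: every axis of $\phi$ is tangent to $\Gamma$.} On a complete, flat,
totally geodesic submanifold that it preserves, $\phi$ is a Euclidean isometry
without fixed points. So it translates a line there, an axis. All axes of $\phi$
are parallel, and the union $\mathcal P$ of the geodesics parallel to them is
convex and splits isometrically as $\mathcal P'\times\R$
\cite[II.2.14, II.6.8]{BH}. Thus $\mathcal P$ contains every such invariant flat
submanifold. By Step 1 it contains a non-empty open subset of $X_C$.

Let $\gamma$ be an axis. For $Y$ in a non-empty open subset of
$T_{\gamma(0)}X$, the vectors $Y$ and $\gamma'(0)$ are tangent to a flat,
totally geodesic strip in $\mathcal P$. By \eqref{eqn:curv},
$Y^\perp\wedge\gamma'(0)^\perp=0$ for all these $Y$. Hence
$\gamma'(0)\in\Gamma$.

\emph{Step 3: $\phi$ acts trivially on $S$.} Let $L$ be a fixed leaf. The
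nullity leaves in $L$ are parallel affine hyperplanes of $L$, and $\phi$ acts on
the line $\pi(L)$ by an orientation preserving isometry. By Step 2 this isometry
has a fixed point, so it is the identity. Next, let $U$ be a split region with a
fixed boundary leaf. Then $\phi U=U$, and the induced isometry of
$\overline\Sigma$ fixes a boundary geodesic pointwise. It is therefore the
identity, and all boundary leaves of $U$ are fixed.

Let $F$ be the union of the fixed leaves and of these split regions. We have
shown that $\phi$ is the identity on $\pi(F)$. The set $F$ is open: if a ball
about a point of a fixed leaf is as in Step 1, each split region meeting it has
a boundary leaf meeting it. To see that $F$ is closed, let $p_k\in F$ converge
to $p$. If $p$ lies in a split region, that region is in $F$. Otherwise $p$ lies
on a leaf $L$, and the first point of $[p_k,p]$ in $\overline{X_C}$ lies on a
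fixed leaf. So $L$ is a limit of fixed leaves. Then $\phi$ is the identity on
$\pi(L)$, and, as it preserves the orientation of $\Gamma^\perp$, the leaf $L$
is fixed. Hence $F=X$.

Thus $\phi$ preserves every nullity leaf, and $\mathcal P=X$. This contradicts
irreducibility.
\end{proof}

\begin{prop}\label{prop:locfin}
The $G$-orbit of a leaf $L\subset X_C$ is locally finite.
\end{prop}

\begin{proof}
If not, a sequence of distinct translates of $L$ converges to a leaf. These
translates cross a fixed transverse geodesic at a convergent sequence of points.
By \eqref{eqn:A} and the invariance of $A$, there are $\phi_k\ne1$ in $G$ with
$A(L,\phi_kL)\to0$.

Let $V=I\times\R^{n-1}$ be the component of $X_C$ containing $L$, with
$L=\{x=0\}$. Suppose that $[-\epsilon,\epsilon]\subset I$, and that a geodesic
segment $\gamma$ starts on $L$ and has
$\int_\gamma a|\ip{\gamma',e_2}|\le\epsilon$. Then $\gamma$ cannot leave $V$,
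since along it $|x|\le\epsilon$ and $w$ is bounded. It follows that $\phi_kV=V$
for large $k$. As $\phi_k$ preserves $|dx|$ and the curves orthogonal to the
leaves,
\[
\phi_k(x,w)=(\pm x+s_k,\,B_kw),\qquad B_k\in\mathrm{Isom}(\R^{n-1}),\quad
s_k\to0 .
\]
By Proposition~\ref{prop:free} the sign is $+$ and $s_k\neq0$. Hence $I=\R$. Now
no geodesic segment starting on $L$ leaves $V$, so $V=X$.

If the vectors $\theta(x)$ did not span $\R^{n-1}$, then $\rho$ would be
constant in some direction and $X$ would split. So we can choose $r$ such that
$\theta([1-r,r-1])$ spans. By Proposition~\ref{prop:coords}, the functions
\[
F_s(w)=\int_{s-r}^{s+r}\rho(x,w)\,dx
\]
are convex, and there is $\lambda>0$ with $\Hess F_s\ge\lambda$ for $|s|\le1$
and $|w|\le1$. The invariance of $\rho$ gives $F_0\circ B_k=F_{-s_k}$. Put
$z_k=B_k(0)$. Then the vectors $\grad F_0(z_k)$ are bounded, and for large $k$
we have $\Hess F_0\ge\lambda$ on the unit ball about $z_k$. Integrating the
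Hessian from $z_k$ to $z_l$ gives
\[
|\grad F_0(z_k)-\grad F_0(z_l)|\ge\lambda\quad\text{whenever}\quad
|z_k-z_l|\ge1 .
\]
So the sequence $z_k$ is bounded. The points $\phi_k(0,0)=(s_k,z_k)$ then form
an infinite bounded subset of a $G$-orbit, which is impossible.
\end{proof}

\section{Topology}\label{sec:topology}

Say that a subgroup $\Lambda\subset G$ is \emph{proper on $S$} if it acts
properly discontinuously on $S$. Equivalently, for each closed ball
$B\subset X$, only finitely many $\phi\in\Lambda$ satisfy
\begin{equation}\label{eqn:return}
\pi(\phi p)=\pi(q)\quad\text{for some }p,q\in B .
\end{equation}
Such an action is free, since $G$ is torsion-free. The next lemma extends the
treatment of split regions in \cite{Bro}, where the action on $\Sigma$ is
considered.

\begin{lemma}\label{lemma:stab}
If $\Lambda\subset G$ preserves a split region $U$, then $\Lambda$ is proper on
$S$ and is a free group.
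\end{lemma}

\begin{proof}
Fix a boundary leaf $L$ of $U$ and a ball $B$ meeting $U$. Let $\phi\in\Lambda$
satisfy \eqref{eqn:return}. If $p\notin U$, then $p$ and $q$ lie in half-spaces
behind boundary leaves that meet $B$, and $\phi$ takes the first of these leaves
to the second. If $p\in U$, the product structure of $\overline U$ gives
$d(q,\phi L)=d(\phi p,\phi L)=d(p,L)$, so $\phi L$ meets a fixed larger ball. By
Lemma~\ref{lemma:split}, in both cases $\phi$ maps one member of a fixed finite
set of leaves to another. By Proposition~\ref{prop:free}, only finitely many
elements do so.

It follows that $\Lambda=\pi_1(\Sigma/\Lambda)$. This surface is not compact,
because $\Sigma$ is not complete. Hence its fundamental group is free.
\end{proof}

Now let $\Lambda\subset G$ be any subgroup and $L\subset X_C$ a leaf. By
Proposition~\ref{prop:locfin}, the orbit $\Lambda L$ is a locally finite family
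of disjoint separating hyperplanes. We call the components of its complement
\emph{chambers}. They are the vertices of a tree $\mathcal T_L$ whose edges are
the leaves in $\Lambda L$. By Proposition~\ref{prop:free}, $\Lambda$ acts freely
and transitively on the edges.

\begin{lemma}\label{lemma:dichotomy}
Suppose that $\Lambda\ne1$ fixes a vertex of $\mathcal T_L$ for every leaf
$L\subset X_C$. Then $\Lambda$ preserves a split region.
\end{lemma}

\begin{proof}
The invariant chamber $\mathcal C_L$ is unique, as $\Lambda$ fixes no edge. Let
$L^-$ be the side of $L$ not containing it, and put $L^+=X\setminus L^-$. Then
$(\phi L)^\pm=\phi L^\pm$ for $\phi\in\Lambda$. Fix $\phi\ne1$ in $\Lambda$.
Every edge of $\mathcal T_L$ is adjacent to $\mathcal C_L$, so
\begin{equation}\label{eqn:disjoint}
L^-\cap\phi L^-=\emptyset .
\end{equation}

Let $N$ be the intersection of all the $L^+$. It is convex and
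$\Lambda$-invariant, and we claim that it is non-empty. Take any $p\in X$. By
\eqref{eqn:disjoint}, each $L^+$ contains $p$ or $\phi p$, so it meets
$[p,\phi p]$ in a non-empty closed interval. Suppose that the intervals for
$L_1$ and $L_2$ are disjoint. Then $L_1\subset L_2^-$ and $L_2\subset L_1^-$,
and hence $L_1^+\subset L_2^-$. The invariant set $\mathcal C_{L_1}$ now lies in
$L_2^-\cap\phi L_2^-$, contradicting \eqref{eqn:disjoint}. So the intervals meet
pairwise, and therefore have a common point $q\in N$.

No leaf in $X_C$ has points of $N$ on both sides. By taking limits, no leaf at
all does. By Proposition~\ref{prop:free}, $[q,\phi q]$ is not contained in a
leaf. Its midpoint therefore lies on no leaf, and $N$ meets a split region. By
Lemma~\ref{lemma:split} it meets only one, which is then $\Lambda$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda\ne1$ be a subgroup of $G$. If it preserves a split region, it is
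free by Lemma~\ref{lemma:stab}. Otherwise, by Lemma~\ref{lemma:dichotomy}, it
fixes no vertex of some $\mathcal T_L$. The quotient graph has one edge, with
trivial edge group. By Bass--Serre theory \cite{Ser},
\begin{equation}\label{eqn:splitting}
\Lambda=\Lambda_1*\Z\qquad\text{or}\qquad
\Lambda=\Lambda_1*\Lambda_2\ \text{ with }\ \Lambda_1,\Lambda_2\neq1,
\end{equation}
where the chamber stabilizers are the conjugates of the $\Lambda_i$. This proves
(a).

Next we show, by induction on the minimal number of generators, that every
finitely generated $\Lambda\subset G$ is free and proper on $S$. By
Lemma~\ref{lemma:stab} we may assume \eqref{eqn:splitting}. By Grushko's theorem
the $\Lambda_i$ have fewer generators than $\Lambda$. So they are free and
proper on $S$, and $\Lambda$ is free. The closures of the chambers are unions of
nullity leaves, and only finitely many of them meet a given ball $B$. An element
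satisfying \eqref{eqn:return} maps one of these to another. Such elements
therefore lie in finitely many cosets of chamber stabilizers. Each coset
contains only finitely many of them, since the stabilizers are proper on $S$.
This completes the induction.

If $G$ is finitely generated, it follows from Lemma~\ref{lemma:S} that
$M\to S/G$ is a bundle of affine Euclidean spaces over an aspherical surface. It
has a smooth section, so it is a vector bundle. As $G$ is free of finite rank,
$S/G$ is non-compact, and is the interior of a disc with finitely many bands
attached. A disc bundle over this compact surface is a handlebody, with one
$1$-handle for each band. This proves (b).

For the converse, recall that a handlebody of dimension $n\ge3$ is determined by
its number of handles and its orientability. Its interior is therefore
$\Sigma_0\times\R^{n-2}$, where $\Sigma_0$ is the interior of a disc with bands.
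Give $\Sigma_0$ a complete hyperbolic metric of infinite area. It then contains
a closed half-plane. Replace the product of this half-plane with $\R^{n-2}$ by
the manifold $E$ of Example~\ref{ex:E}.
\end{proof}

\section{A Non-Free Fundamental Group}\label{sec:nonfree}

We start with the algebra. Let $G_k$ be the free group on $c_1,\ldots,c_k,b_k$,
and define
\begin{equation}\label{eqn:subst}
G_{k-1}\to G_k,\qquad c_j\mapsto c_j\ \ (j<k),\qquad
b_{k-1}\mapsto c_kb_kc_k^{-1}b_kc_k .
\end{equation}
This map is injective, since $b_{k-1}$ goes to a non-trivial element of the free
factor $\langle c_k,b_k\rangle$. So $G_\infty$ is the strictly increasing union
of the $G_k$.

The Whitehead graph of a cyclically reduced word has the generators and their
inverses as vertices, and an edge from $x^{-1}$ to $y$ for each cyclic subword
$xy$. If the word lies in a proper free factor, then this graph is disconnected
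or has a cut vertex \cite{Whi,Sta}.

\begin{lemma}\label{lemma:notfree}
The group $G_\infty$ is not free.
\end{lemma}

\begin{proof}
Fix $k\ge1$, and rename the basis $c_1,\ldots,c_k,b_k$ as $x_1,\ldots,x_{k+1}$.
The word substituted for $b_{j-1}$ in \eqref{eqn:subst} begins and ends with
$c_j$. So repeated substitution expresses $b_0$ as a cyclically reduced word in
$G_k$ which contains
\[
x_jx_{j+1},\qquad x_{j+1}x_j^{-1},\qquad x_j^{-1}x_{j+1},\qquad x_{j+1}x_j
\]
for each $j\le k$. In its Whitehead graph both of $x_j^{\pm1}$ are joined to
both of $x_{j+1}^{\pm1}$. This graph is connected and has no cut vertex. Hence
$b_0$ lies in no proper free factor of $G_k$.

If $G_\infty$ were free, $b_0$ would lie in a finitely generated free factor
$F$. Then $F\subset G_{k-1}$ for some $k$. By the Kurosh subgroup theorem $F$ is
a free factor of $G_k$, and it is proper. This is a contradiction.
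\end{proof}

We now build manifolds $M_k$ with fundamental group $G_k$ out of $E$ and two
kinds of $3$-dimensional \emph{blocks}. For $n>3$, each block is multiplied by
$\R^{n-3}$. All maps are the identity on that factor, and we omit it from the
notation.

Let $\Delta$ be an ideal hyperbolic triangle with sides $1,2,3$. Each corner of
$\Delta$ is isometric to $[0,1]\times(0,\infty)$ with the metric
$e^{-2s}dx^2+ds^2$, and we call $s$ the \emph{depth}. On each side, let $u$ be
arc length measured from the point of tangency with the inscribed circle. We
orient the sides so that the horocyclic arcs of depth $s$ have the following
endpoints:
\begin{equation}\label{eqn:corners}
\begin{array}{ll}
u=s\text{ on side }1, & u=s\text{ on side }2;\\
u=-s\text{ on side }1,\quad & u=-s\text{ on side }3;\\
u=-s\text{ on side }2, & u=s\text{ on side }3.
\end{array}
\end{equation}
A \emph{prism} is a copy $P$ of $\Delta\times\R$. Its faces $P^1,P^2,P^3$ have
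coordinates $(u,v)$, where the \emph{height} $v$ is the coordinate on $\R$.

Fix a smooth $f\ge0$ with compact support in $(0,1)$ and integral $1$. The
\emph{slab} of width $\delta$ and angle $\alpha$ is $Y=[0,1]\times\R^2$ with the
metric
\begin{equation}\label{eqn:slab}
\delta^2\cosh^2u\;dx^2+(du-\alpha f(x)v\,dx)^2+(dv+\alpha f(x)u\,dx)^2 .
\end{equation}
Pieces of this kind are used in \cite{Bro} to realize free groups. The metric is
\eqref{eqn:model} for a vector $\theta$ rotating with speed $\alpha f$, and
$(u,v)$ are the components of $w$ in the rotating frame. The faces
$Y^-=\{x=0\}$ and $Y^+=\{x=1\}$ have coordinates $(u,v)$.

Near a face, each block is isometric to a one-sided neighborhood of a vertical
plane in $\Hyp^2\times\R$, and the same holds for $E$ near $\partial E$. Gluing
faces by translations in $(u,v)$ therefore gives smooth metrics modelled on
$\Hyp^2\times\R^{n-2}$.

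To form $M_0$, take a prism $P_0$, attach $E$ to $P_0^3$, and glue $P_0^1$ to
$P_0^2$ by the identity. Suppose that $M_{k-1}$ has been formed, and that in its
last prism $P=P_{k-1}$ the face $P^1$ is glued to $P^2$ by
$(u,v)\mapsto(u,v+\tau)$. Choose $t,H>0$. Undo this one gluing. Add two prisms
$Q=Q_k$ and $P'=P_k$, and two slabs $Y=Y_k$ and $Z=Z_k$ of width $e^{-4t}$, with
angles $-2t/H$ and $t/H$ respectively. Define $M_k$ by the following gluings,
where we list the image of $(u,v)$:
\begin{equation}\label{eqn:gluing}
\begin{array}{llll}
P^1\to Q^1: & (u-t,\ v), & Q^2\to Z^-: & (u,v),\\
Q^3\to Y^-: & (u,v), & Z^+\to P'^3: & (u,v),\\
Y^+\to P^2: & (u+3t,\ v-2H+\tau),\qquad & P'^1\to P'^2: & (u,\ v+H).
\end{array}
\end{equation}
Let $g_k$ be the metric of $M_k$. Base points are taken in $E_0$.

\begin{lemma}\label{lemma:Mk}
The manifold $M_k$ is complete, and $\pi_1(M_k)=G_k$. The class of a loop is
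read off by recording $c_j$ at each crossing $Y_j^+\to P_{j-1}^2$, $b_k$ at each
crossing $P_k^1\to P_k^2$, and their inverses at the reverse crossings.
\end{lemma}

\begin{proof}
The blocks, $E$ and the faces are contractible, so $\pi_1(M_k)$ is the
fundamental group of the dual graph. The gluings other than those named form a
maximal tree. This gives the description of $\pi_1$.

Removing the interiors of $E$ and of the slabs leaves finitely many complete
pieces. Each $P_{j-1}\cup Q_j$ is the product of an ideal quadrilateral with
$\R$. The last piece, $P_k$ with two faces identified, is the quotient of a
closed convex subset of $\Hyp^2\times\R$ by $(\zeta,v)\mapsto(\zeta+1,v+
\mathrm{const})$, in the upper half-plane model. The slabs and $E$ are complete
as well, and project onto each of their faces by the $1$-Lipschitz map
$(x,w)\mapsto w$.

A path $[0,1)\to M_k$ of finite length crosses slabs only finitely often, since
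they have positive width. After that, it either ends up in one slab or in $E$,
or it keeps returning to one piece. In the second case, projecting its
excursions to the faces gives a path of finite length in that piece. In all
cases the path has an accumulation point as the parameter tends to $1$. So $M_k$
is complete.
\end{proof}

The main step is that $M_k$ can be made to contain an almost isometric copy of
any compact part of $M_{k-1}$.

\begin{prop}\label{prop:approx}
Let $W\subset M_{k-1}$ be a compact connected domain containing the base point,
and let $m\in\mathbb N$ and $\epsilon>0$. For suitable $t$ and $H$ there is a
smooth embedding $\psi:W\to M_k$, fixing the base point, such that
$\|\psi^*g_k-g_{k-1}\|_{C^m(W)}<\epsilon$. Moreover, $\psi_*$ is the composition
of $\pi_1(W)\to G_{k-1}$ with \eqref{eqn:subst}.
\end{prop}

\begin{proof}
\emph{Step 1: a route from $P^1$ to $P^2$.} We start at the point $(u,v)=(y,z)$
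of $P^1$, where $|y|<t$, and pass through eighteen blocks as shown in the table.
In a row of \emph{level} $h$, the height is
\[
v=z+hH\quad\text{if }h\ge0,\qquad\qquad v=z+hH+\tau\quad\text{if }h<0 .
\]
\[
\begin{array}{r|c|r|cc|cc}
 &\text{block}&\text{level}&\text{entry face}&u&\text{exit face}&u\\ \hline
1 &Q & 0&1&y-t &3&y-t\\
2 &Y & 0&-&y-t &+&y-t\\
3 &P &-2&2&y+2t&1&y+2t\\
4 &Q &-2&1&y+t &2&y+t\\
5 &Z &-2&-&y+t &+&y-t\\
6 &P'&-2&3&y-t &1&y-t\\
7 &P'&-1&2&y-t &3&t-y\\
8 &Z &-1&+&t-y &-&2t-y\\
9 &Q &-1&2&2t-y&1&2t-y\\
10&P &-1&1&3t-y&2&3t-y\\
11&Y & 1&+&-y  &-&2t-y\\
12&Q & 1&3&2t-y&2&y-2t\\
13&Z & 1&-&y-2t&+&y-t\\
14&P'& 1&3&y-t &1&y-t\\
15&P'& 2&2&y-t &3&t-y\\
16&Z & 2&+&t-y &-&-t-y\\
17&Q & 2&2&-t-y&3&y+t\\
18&Y & 2&-&y+t &+&y-3t
\end{array}
\]
The following properties are checked directly from \eqref{eqn:corners} and
\eqref{eqn:gluing}.
\begin{enumerate}[(i)]
\item Each exit point is glued to the next entry point. The last one is glued to
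the point $(y,z+\tau)$ of $P^2$.
\item In a prism row, the two points are the ends of a horocyclic arc of depth
$jt\pm y$, with $j\in\{1,2,3\}$.
\item In a slab row of level $h$ and angle $\alpha$, the value of $u$ on the $+$
face minus its value on the $-$ face is $\alpha Hh$.
\item Rows in the same block have different levels, and no row in $P$ has level
$0$.
\item The route reads $c_kb_kc_k^{-1}b_kc_k$. The five letters occur after rows
2, 6, 10, 14 and 18.
\end{enumerate}

\emph{Step 2: a thin hyperbolic strip.} For each row we map the set of
$(x,y,z)\in[0,1]\times(-t,t)\times\R$ into its block, at the height given above.
In a prism row, $x$ runs along the arc in (ii). The metric pulls back to
$q^2dx^2+dy^2+dz^2$, with $q=e^{-(jt\pm y)}$.

In a slab row, $x$ is the coordinate of the slab and $u=\pm y+\sigma(x)$, where
$\sigma'=\alpha Hhf$. By (iii) we can choose $\sigma$ to match the table on both
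faces. It is monotone, satisfies $|\sigma|\le3t$, and does not depend on $H$.
With $q=e^{-4t}\cosh(\pm y+\sigma(x))$, the metric \eqref{eqn:slab} pulls back
to
\begin{equation}\label{eqn:pullback}
q^2dx^2+\bigl(\pm dy-\alpha f\,(v-hH)\,dx\bigr)^2+(dz+\alpha f\,u\,dx)^2 .
\end{equation}
Here $u$ and $v-hH$ do not depend on $H$. So for fixed $t$ and $H\to\infty$, the
metric \eqref{eqn:pullback} converges smoothly on compact sets to
$q^2dx^2+dy^2+dz^2$. It equals this limit near $x=0$ and $x=1$.

In every row, $q$ is defined for all $y\in\R$ and satisfies
\begin{equation}\label{eqn:thin}
q_{yy}=q,\qquad 0<q\le e^{|y|-t}.
\end{equation}
Thus $q^2dx^2+dy^2$ is a complete hyperbolic metric on $[0,1]\times\R$ with
geodesic boundary. Glue these eighteen strips in order, matching $y$. The result
$\Omega_t$ is complete and simply connected, so it is isometric to the region
between two disjoint geodesics of $\Hyp^2$.

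Let $N_t$ be obtained by cutting $M_{k-1}$ along $P^1=P^2$ and inserting
$\Omega_t\times\R$. Its first boundary plane is attached to $P^1$ by
$(u,v)=(y,z)$, and its last to $P^2$ by $(u,v)=(y,z+\tau)$. Let
$N_t'\subset N_t$ be the complement of the closed subset $\{|y|\ge t\}$ of
$\Omega_t\times\R$. Neither manifold depends on $H$.

By (i), the eighteen maps and the identity on the old pieces fit together to
give a map $\iota_H:N_t'\to M_k$. It is isometric near the faces, so it is a
smooth local diffeomorphism. As $H\to\infty$, $\iota_H^*g_k$ converges smoothly
on compact sets to the metric of $N_t$. On a compact subset of $N_t'$, both $z$
and the height in the old prism $P$ are bounded. By (iv), for large $H$ the
parts of this subset that are sent to any one block have disjoint ranges of
height. Each part is mapped injectively. So $\iota_H$ is injective on the
compact set for large $H$.

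\emph{Step 3: $N_t$ approximates $M_{k-1}$.} Let $\Delta_r$ be the compact set
obtained from $\Delta$ by deleting the points of depth greater than $r$. Choose
$r$ so that $W\cap P\subset\Delta_{r-1}\times\R$. Place $\Delta\cup\Omega_t$ in
$\Hyp^2$, with $\Delta$ in a fixed position. Let $\phi_t$ be the orientation
preserving isometry which takes the first edge of $\Omega_t$ to the last and
preserves $y$. It takes the half-plane of side $1$ that contains $\Delta$ to the
half-plane of the last edge that contains $\Delta\cup\Omega_t$. By
\eqref{eqn:thin}, it moves the point $y$ of the first edge by at most
$18e^{|y|-t}$. Hence $\phi_t\to\mathrm{id}$ as $t\to\infty$.

Fix a smooth $\eta:\Delta_r\to[0,1]$ equal to $1$ near side $1$ and to $0$ near
sides $2$ and $3$. Put
\[
\chi_t(p)=\exp_p\bigl(\eta(p)\exp_p^{-1}\phi_t(p)\bigr).
\]
Then $\chi_t$ converges smoothly to the inclusion of $\Delta_r$. It equals
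$\phi_t$ near side $1$ and the identity near the other two sides. For large $t$
it is therefore an embedding into $\Delta\cup\Omega_t$, and only points on the
three sides are sent to the boundary. Its image stays bounded as $t\to\infty$.
Since $y$ is $1$-Lipschitz on $\Omega_t$, the image misses $\{|y|\ge t\}$ for
large $t$.

The map $\chi_t\times\mathrm{id}$ is isometric near the faces and respects the
gluings. Extended by the identity on the other pieces, it embeds a neighborhood
of $W$ in $N_t'$. The metrics pulled back by these embeddings converge smoothly
on $W$ to $g_{k-1}$.

Now choose first $t$ and then $H$ large, and let $\psi$ be this embedding
followed by $\iota_H$. It has the required metric property. It replaces each
crossing of a loop from $P^1$ to $P^2$ by a passage through $\Omega_t\times\R$,
and it leaves the other crossings unchanged. Since $\Omega_t\times\R$ is simply
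connected, excursions into it that return to the same side contribute nothing.
The claim about $\psi_*$ follows from (v) and Lemma~\ref{lemma:Mk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonfree}]
Choose $0<\epsilon<1/2$ so that no metric on $E_0$ within $\epsilon$ of the
given one in $C^1$ has a non-zero parallel vector field. This is possible by
Example~\ref{ex:E}, since unit parallel fields for a $C^1$-convergent sequence
of metrics subconverge to a parallel field for the limit.

Each $M_k$ contains $E$. By Lemma~\ref{lemma:Mk} and Theorem~\ref{thm:main}, it
is the interior of a handlebody. So each compact subset of $M_k$ lies in the
interior of a \emph{core}, by which we mean a compact connected domain whose
inclusion is an isomorphism on $\pi_1$.

Start with a core $W_0\subset M_0$ containing $E_0$. Given the core
$W_{k-1}\subset M_{k-1}$, use Proposition~\ref{prop:approx} to choose $M_k$ and
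an embedding $W_{k-1}\to M_k$, which we treat as an inclusion. We can arrange
that
\[
\|g_k-g_{k-1}\|_{C^k(W_j,\,g_j)}<2^{-k}\epsilon\qquad\text{for all }j<k .
\]
Then choose a core $W_k\subset M_k$ whose interior contains the closed
$1$-neighborhood of $W_{k-1}$.

The union $M_\infty=\bigcup W_k$ is a smooth manifold without boundary. On each
$W_j$ the metrics $g_k$ converge in $C^\infty$ to a metric $g\ge\frac12g_j$.
Being modelled on $\Hyp^2\times\R^{n-2}$ is a closed condition in $C^2$, so $g$
satisfies it. A path from $W_{k-1}$ to the complement of $W_k$ has $g$-length at
least $1/2$ inside $W_k\setminus W_{k-1}$. Hence $g$ is complete. By the choice
of $\epsilon$, it has no non-zero parallel field on $E_0$. As in
Example~\ref{ex:E}, its universal cover is irreducible.

Finally, $\pi_1(M_\infty)$ is the direct limit of the groups $\pi_1(W_k)=G_k$
under the maps \eqref{eqn:subst}. This is $G_\infty$, which is not free by
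Lemma~\ref{lemma:notfree}.
\end{proof}

\begin{thebibliography}{KTV92}

\bibitem[BH99]{BH} M.~R. Bridson and A. Haefliger, \emph{Metric Spaces of
Non-Positive Curvature}, Springer, 1999.

\bibitem[BKV96]{BKV} E. Boeckx, O. Kowalski and L. Vanhecke, \emph{Riemannian
Manifolds of Conullity Two}, World Scientific, 1996.

\bibitem[Bro21]{Bro} T.~G. Brooks, \emph{$3$-manifolds with constant Ricci
eigenvalues $(\lambda,\lambda,0)$}, arXiv:2111.15499.

\bibitem[Dun97]{Dun} M.~J. Dunwoody, \emph{Groups acting on protrees}, J. London
Math. Soc. (2) \textbf{56} (1997).

\bibitem[FG07]{FG} M.~H. Freedman and D. Gabai, \emph{Covering a nontaming knot
by the unlink}, Algebr. Geom. Topol. \textbf{7} (2007), 1561--1578.

\bibitem[FZ16]{FZ} L.~A. Florit and W. Ziller, \emph{Manifolds with conullity at
most two as graph manifolds}, arXiv:1611.06572.

\bibitem[KTV92]{KTV} O. Kowalski, F. Tricerri and L. Vanhecke, \emph{Curvature
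homogeneous Riemannian manifolds}, J. Math. Pures Appl. \textbf{71} (1992).

\bibitem[Kur56]{Kur} A.~G. Kurosh, \emph{The Theory of Groups}, Vol.~II,
Chelsea, 1956.

\bibitem[Sek75]{Sek} K. Sekigawa, \emph{On the Riemannian manifolds of the form
$B\times_fF$}, K\=odai Math. Sem. Rep. \textbf{26} (1975).

\bibitem[Ser80]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[ST89]{ST} P. Scott and T. Tucker, \emph{Some examples of exotic
non-compact $3$-manifolds}, Quart. J. Math. Oxford (2) \textbf{40} (1989).

\bibitem[Sta99]{Sta} J.~R. Stallings, \emph{Whitehead graphs on handlebodies},
in Geometric Group Theory Down Under, de Gruyter, 1999.

\bibitem[Sza85]{Sza} Z.~I. Szab\'o, \emph{Structure theorems on Riemannian
spaces satisfying $R(X,Y)\cdot R=0$, II. Global versions}, Geom. Dedicata
\textbf{19} (1985).

\bibitem[VH23]{VH} J. Van Hook, \emph{On the geometry of conullity two
manifolds}, Differential Geom. Appl.; arXiv:2305.06381.

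\bibitem[Whi36]{Whi} J.~H.~C. Whitehead, \emph{On certain sets of elements in a
free group}, Proc. London Math. Soc. (2) \textbf{41} (1936).

\end{thebibliography}

\end{document}
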